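\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\gf}{g^\flat}
\newcommand{\jw}{\langle w\rangle}
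\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }

\title[Soft confinement of kinetic McKean--Vlasov dynamics]
{The optimal rate of soft confinement for kinetic McKean--Vlasov dynamics in convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A particle with inertia that is pushed back into a convex body $K$ by the potential $\dist(\cdot,K)^2/(2\lambda)$ should be specularly reflected in the limit $\lambda\downarrow0$. We prove this for the Vlasov--Fokker--Planck equation with a smooth interaction and find the optimal rate. For every convex body and every initial density dominated by a Maxwellian, the total variation error is $O(\lambda^{1/3})$ on bounded time intervals. The constant is free of the dimension and depends on $K$ only through its ratio of surface area to volume. The exponent $1/3$ is attained in every convex body. For a $C^{1,1/2}$ boundary, the rate improves to $\lambda^{1/2}|\log\lambda|$ at positive times. In the linear case, both rates hold for all times at the cost of one more logarithm.
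\end{abstract}

\maketitle

\section{Introduction}

Kinetic McKean--Vlasov equations govern interacting particles that have inertia and are in contact with a heat bath. Models of this kind are used in molecular dynamics, for particles carried by turbulent flows \cite{BJ}, and in sampling, where inertia speeds up relaxation \cite{CLW,DFZ}. There are two standard ways to keep such particles in a container. Kinetic theory imposes specular reflection at the wall. Simulation and sampling often use a stiff potential instead \cite{GHZ,LST}. The second model is also the usual physical justification of the first.

We ask how far apart the two evolutions are. For particles without inertia, Seo, Kim, and Choi \cite{SKC} obtained the rate $\lambda^{1/4}$ in $L^2$ on convex domains of class $C^3$. Their proof rests on elliptic regularity along the boundary. With inertia there is no diffusion in position, and a reflection does not bring nearby trajectories together. Collisions may be grazing, and near a corner they may follow one another arbitrarily fast.

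Let $K\subset\R^d$ be a convex body, that is, a compact convex set with nonempty interior $K^\circ$. Let $n$ be its outer normal and $R_yv=v-2(v\cdot n(y))n(y)$. The specular problem is
\begin{equation}\label{eq:hard}
\begin{cases}
\partial_tf+v\cdot\nabla_xf-b[f_t]\cdot\nabla_vf=\nabla_v\cdot(\nabla_vf+vf),& x\in K^\circ,\\
f_t(y,v)=f_t(y,R_yv),& y\in\partial K,
\end{cases}
\end{equation}
where
\[
b[f_t](x)=\nabla\Phi(x)+\int\nabla_xW(x,x')\rho_t(x')\dd x',\qquad \rho_t=\int f_t\dd v.
\]
With $U_\lambda=\dist(\cdot,K)^2/(2\lambda)$, the penalized problem is
\begin{equation}\label{eq:soft}
\partial_tf^\lambda+v\cdot\nabla_xf^\lambda-(\nabla U_\lambda+b[f^\lambda_t])\cdot\nabla_vf^\lambda
=\nabla_v\cdot(\nabla_vf^\lambda+vf^\lambda)\qquad\text{on }\R^{2d}.
\end{equation}
Both start from the same density $f_0$, and $f$ is extended by zero outside $K$.

The mass that penetrates the wall is of order $\lambda^{1/2}$, and so is the distance between the two equilibria. We show that the worst-case distance between the two evolutions is larger: its order is $\lambda^{1/3}$, whatever the shape of $K$.

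\subsection{Main results}

No regularity of $\partial K$ is assumed unless stated. Let $\Phi\in C^3_b(\R^d)$ and $W\in C^3_b(\R^{2d})$. Let $L$ bound these functions and the operator norms of their derivatives up to order three. Write $\gamma$ for the standard Gaussian density on $\R^d$, identify densities with measures, and set
\[
S=\frac{\mathcal H^{d-1}(\partial K)}{|K|},\qquad
\mu=\frac{\one_K(x)\gamma(v)}{|K|},\qquad
\mu_\lambda=\frac{e^{-U_\lambda(x)}\gamma(v)}{|K|}.
\]
We always assume that $0<\lambda\le1$ and that $f_0$ is a probability density with $f_0\le M\mu$. Solutions are the laws of the corresponding stochastic processes; see Definition~\ref{def:sol}. The norm $\|\cdot\|_1$ is the $L^1$ norm on the whole space.

\begin{theorem}[Convergence in every convex body]\label{thm:main}
Problem \eqref{eq:hard} has a unique solution. For every $T<\infty$ there is a constant $C$, depending only on $L$, $M$, and $T$, such that
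\begin{equation}\label{eq:main}
\sup_{0\le t\le T}\|f^\lambda_t-f_t\|_1\le C\,S(1+S)\,\lambda^{1/3}.
\end{equation}
If $W=0$, the right side can be replaced by $C(L)\,MS\,(1+(1+S)T)\,\lambda^{1/3}$.
\end{theorem}

If $K$ contains a unit ball, then $S\le d$, and the error is at most $Cd^2\lambda^{1/3}$. The theorem covers polytopes with any number of facets and bodies with a dense set of corners. The interaction need not be small.

\begin{theorem}[Optimality in every convex body]\label{thm:sharp}
Let $\Phi=W=0$. There is a universal $c>0$ such that every convex body admits a probability density $f_0\le3\mu$, independent of $\lambda$, with
\[
\limsup_{\lambda\downarrow0}\ \lambda^{-1/3}\sup_{0\le t\le T}\|\rho^\lambda_t-\rho_t\|_1\ge cS
\qquad\text{for every }T>0.
\]
\end{theorem}

Thus the loss is visible in the spatial density alone. For $T\le1/(1+S)$, the upper and lower bounds agree up to a universal factor. The lower bound is produced at times $t\asymp\lambda^{1/3}$. Under a mild condition on the boundary, the error then falls to nearly the size of the exterior mass.

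\begin{theorem}[Positive times]\label{thm:smooth}
Suppose that $\partial K$ is of class $C^{1,1/2}$. Then there is $C=C(K,L,M,T)$ such that
\[
\|f^\lambda_t-f_t\|_1\le C\sqrt\lambda\,\bigl(t^{-1/2}+\log(2/\lambda)\bigr),\qquad 0<t\le T.
\]
\end{theorem}

\begin{theorem}[Uniform-in-time convergence in the linear case]\label{thm:global}
Let $W=0$, and let $C_P$ be the Poincar\'e constant of the uniform distribution on $K$. Then
\[
\sup_{t\ge0}\|f^\lambda_t-f_t\|_1\le C(L)\,M(1+S)^2(1+C_P)\,\lambda^{1/3}\log(2/\lambda).
\]
If $\partial K$ is of class $C^{1,1/2}$, then for all $t>0$,
\[
\|f^\lambda_t-f_t\|_1\le C(K,L,M)\sqrt\lambda\,\bigl(t^{-1/2}+\log^2(2/\lambda)\bigr).
\]
\end{theorem}

The exponent $1/2$ in the last estimate is optimal, as one sees by letting $t\to\infty$. We do not know whether the logarithms are needed. We also leave open whether, for the roughest convex bodies, the exponent $1/3$ can be improved at a fixed positive time.

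\subsection{Ideas of the proofs}

Put $\eps=\sqrt\lambda$.

\para{Folding the wall.}
We evaluate a solution $g$ of the backward specular problem along the penalized process. Its expectation changes only while the particle is outside $K$. There we replace the particle by a boundary state with the same energy and an inward velocity. This folding map removes the stiff force exactly. It sends the Gibbs measure of the wall to $\pi\eps$ times the boundary flux measure, up to a mass $O(S^2\eps^2)$. The main remaining error is $\eps$ times a normal derivative of $g$, because a soft collision lasts about $\pi\eps$.

\para{Smoothing between collisions.}
We use no boundary regularity for $g$. A free flight of duration $r$ smooths it in position at scale $r^{3/2}$. By the Brunn--Minkowski inequality, flights shorter than $r$ have flux $O(r)$ in every convex body. Discarding flights shorter than $h$ costs $O(h)$, and the others cost $O(\eps h^{-1/2})$. The choice $h\asymp\eps^{2/3}$ gives the rate. Only the penalized process needs a density bound. We may therefore stop the reflected process at its first undefined collision, and the estimate itself shows that this never happens.

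\para{The lower bound.}
Up to time $\eps^{2/3}$, the noise does not erase oscillations of wavelength $\eps$. By then a mass of order $S\eps^{2/3}$ has met the wall, and the delay $\pi\eps$ has shifted its phase by an amount of order one.

\subsection{Background and related work}

For overdamped dynamics, see \cite{Slo} for pathwise rates of penalization, \cite{ABC,SCK} for the limit of nonlinear equations, and \cite{SKC} for rates at the level of densities. The question studied here, and the plan of reducing it to a residual in the exterior layer, come from \cite{SKC}.

For deterministic motion, Moreau--Yosida approximation of elastic impacts goes back to Schatzman \cite{Sch}. Rapoport, Rom-Kedar, and Turaev \cite{RRT} approximate regular billiard orbits by steep potentials. Zhang \cite{Zh} derives specular reflection from magnetic confinement. For Langevin dynamics, the relation between steep potentials and boundary conditions is discussed in \cite{Nier} and studied by formal asymptotics in \cite{CEI}. The analysis of penalized underdamped sampling in \cite{GHZ} compares invariant measures. We know of no earlier rate for the convergence of \eqref{eq:soft} to \eqref{eq:hard}, even in a smooth domain.

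Bossy and Jabir \cite{BJ} construct the specular Langevin process in $C^3$ domains. See \cite{Cos} for related transport processes and \cite{LST} for numerical schemes and further references. Variational well-posedness and traces in less regular domains are studied in \cite{Val,NV}, and optimal boundary regularity in smooth domains in \cite{RW}. None of these results is used below.

Several of our tools are known. Lemma~\ref{lem:cross} is a Rice-type inequality, and Lemma~\ref{lem:bismut} follows the coupling proof of the Bismut formula by Guillin and Wang \cite{GW}. Estimating a derivative from the motion before an exit time is in the spirit of Thalmaier and Wang \cite{TW}.

\para{Organization.}
Section~\ref{sec:setting} defines the processes and proves two a priori bounds. Sections~\ref{sec:main}--\ref{sec:global} prove the four theorems in order. The geometric estimates are in Appendix~\ref{app}.

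\section{Setting and preliminaries}\label{sec:setting}

\subsection{Notation}

Write $\eps=\sqrt\lambda$ and $\bar S=S(1+S)$. The upper bounds in the theorems are trivial if $S\eps>1$, so we assume $S\eps\le1$. Unless stated otherwise, $C$ depends only on $L$. In integrals and measures, $K^c$ stands for $K^c\times\R^d$.

Let $\delta$ be the signed distance to $\Gamma=\partial K$, negative inside. It is convex and $1$-Lipschitz. Call $y\in\Gamma$ \emph{regular} if it has a unique outer normal $n(y)$. Almost every $y$ is regular. At a regular point $\delta$ is differentiable with gradient $n(y)$, and $\nabla\delta(x)\to n(y)$ as $x\to y$. Set
\begin{gather*}
\Sigma_\pm=\{(y,v):y\text{ regular},\ \pm v\cdot n(y)>0\},\qquad \cD=(K^\circ\times\R^d)\cup\Sigma_-,\\
\sigma=|K|^{-1}\mathcal H^{d-1}|_\Gamma,\qquad \dd\nu_\pm=(v\cdot n(y))_\pm\dd\sigma(y)\dd\gamma(v).
\end{gather*}
Reflection exchanges the flux measures $\nu_\pm$, and each has mass $S/\sqrt{2\pi}$.

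For $x\notin K$ and $v\in\R^d$, put
\begin{equation}\label{eq:coords}
\begin{gathered}
s=\delta(x),\quad n=\nabla\delta(x),\quad H=\nabla^2\delta(x),\quad u=v\cdot n,\quad a=\sqrt{u^2+s^2/\eps^2},\\
\Psi(x,v)=(y,w):=\bigl(x-sn,\ v-(u+a)n\bigr).
\end{gathered}
\end{equation}
The field $n$ is locally Lipschitz on $K^c$. Hence $H$ exists almost everywhere, with $H\ge0$ and $Hn=0$. We have $w\cdot n=-a$, and we also write $a=-w\cdot n(y)$ for $(y,w)\in\Sigma_-$. The \emph{folding map} $\Psi$ extends continuously to $\Sigma_\pm$. It is the reflection on $\Sigma_+$ and the identity on $\Sigma_-$.

\subsection{The processes}

Let $b_t(x)$ be a bounded Borel drift, Lipschitz in $x$ uniformly in $t$. Let $B$ be a Brownian motion in $\R^d$. The \emph{penalized process} $Z^\lambda=(X^\lambda,V^\lambda)$ solves
\[
\dd X^\lambda=V^\lambda\dd t,\qquad
\dd V^\lambda=-\bigl(\nabla U_\lambda(X^\lambda)+b_t(X^\lambda)+V^\lambda\bigr)\dd t+\sqrt2\dd B.
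\]
The \emph{free process} $\bar Z=(\bar X,\bar V)$ solves the same equation without $U_\lambda$. When it starts at time $t$, let $\theta=\inf\{r>t:\bar X_r\notin K^\circ\}$. For a starting point in $\cD$ we have $\theta>t$.

The \emph{reflected process} $Z=(X,V)$ starts in $\cD$ and follows the free equation until it meets $\Gamma$. If its state is then in $\Sigma_+$, the velocity is reflected and the construction is repeated. We take $Z$ right-continuous. Its lifetime $\zeta$ is the first contact outside $\Sigma_+$ or the first accumulation point of contacts, and $\zeta=\infty$ if neither occurs.

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:hard} is the family of laws $f_t$ of a reflected process with initial law $f_0$, drift $b_t=b[f_t]$, and $\zeta=\infty$ almost surely. A solution of \eqref{eq:soft} is defined likewise through $Z^\lambda$.
\end{definition}

By It\^o's formula, these laws satisfy the equations weakly, with specular test functions in the case of \eqref{eq:hard}. The coefficients of the penalized equation are Lipschitz, so it has a unique solution by the usual fixed-point argument \cite{Szn}. Its laws are absolutely continuous.

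\subsection{Basic estimates}

The only information on the law of $Z^\lambda$ that we need is
\begin{equation}\label{eq:dom}
X^\lambda_0\in K,\qquad \operatorname{Law}(Z^\lambda_t)\le\Lambda\mu_\lambda\quad(0\le t\le T).
\end{equation}

\begin{lemma}\label{lem:dom}
Suppose that $b_t=\nabla\Theta_t$ is continuous in $(t,x)$, that $\Theta$ is bounded, and that $|\partial_t\Theta_t|\le k(t)$. If the initial law is at most $M\mu$, then \eqref{eq:dom} holds with $\Lambda=M\exp(2\|\Theta\|_\infty+\int_0^Tk)$. For the solution of \eqref{eq:soft}, it holds with $\Lambda=\Lambda(L,M,T)$.
\end{lemma}

\begin{proof}
For a time-independent potential, $e^{-\Theta}\mu_\lambda$ is invariant. Freeze $\Theta$ on the intervals of a partition. Passing from the majorant $e^{-\Theta_r}\mu_\lambda$ to $e^{-\Theta_t}\mu_\lambda$ costs a factor at most $\exp\int_r^tk$. As the mesh tends to zero the processes converge, which proves the first claim.

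For \eqref{eq:soft}, take $\Theta_t(x)=\Phi(x)+\E W(x,X^\lambda_t)$ and $k(t)=\|\partial_t\Theta_t\|_\infty$. Then $\partial_t\Theta_t(x)=\E[F(X^\lambda_t)\cdot V^\lambda_t]$, where $F=\nabla_{x'}W(x,\cdot)$ and $|F|\le L$. In particular $k$ is locally bounded. The mass of $\mu_\lambda$ is at most $C$ by Lemma~\ref{lem:layer}. Jensen's inequality and the first claim give
\[
\pm\partial_t\Theta_t(x)\le\log\E e^{\pm F(X^\lambda_t)\cdot V^\lambda_t}\le\log M+C+\int_0^tk.
\]
Gr\"onwall's inequality bounds $k$ in terms of $L$, $M$, and $T$.
\end{proof}

\begin{lemma}\label{lem:cross}
Under \eqref{eq:dom}, every Borel function $F\ge0$ satisfies
\[
\E\sum_{t\le T:\,X^\lambda_t\in\Gamma}F(t,Z^\lambda_t)\le\Lambda\int_0^T\!\!\int F\dd(\nu_++\nu_-)\dd t.
\]
In particular, $X^\lambda$ almost surely meets $\Gamma$ finitely many times in $[0,T]$. These times $\alpha_1<\beta_1<\alpha_2<\cdots$ alternate between exits from $K$, with $Z^\lambda_{\alpha_j}\in\Sigma_+$, and returns, with $Z^\lambda_{\beta_j}\in\Sigma_-$.
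\end{lemma}

\begin{proof}
It suffices to treat bounded continuous $F$. By \eqref{eq:dom}, the zero set of $t\mapsto\delta(X^\lambda_t)$ almost surely has measure zero and contains neither $0$ nor $T$. Given any neighborhood of a zero, $|\delta(X^\lambda_t)|$ therefore reaches every small level $\eta$ on both sides of that zero. Consequently,
\[
\sum_{X^\lambda_t\in\Gamma}F(t,Z^\lambda_t)\le\liminf_{\eta\downarrow0}\frac1{2\eta}
\int_0^TF(t,Z^\lambda_t)\,|V^\lambda_t\cdot\nabla\delta(X^\lambda_t)|\,\one_{\{|\delta(X^\lambda_t)|<\eta\}}\dd t.
\]
Apply Fatou's lemma, \eqref{eq:dom}, and the coarea formula. The convex bodies $\{\delta\le r\}$ tend to $K$ as $r\to0$. The joint distribution of boundary point and normal under surface measure is weakly continuous on convex bodies \cite[Section~4.2]{Schn}. This gives the inequality. The last assertion follows because $\nu_\pm$ are finite and carried by $\Sigma_\pm$, where $\delta(X^\lambda_t)$ has a nonzero derivative.
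\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first compare the two processes for a prescribed drift $b_t(x)$. For use in Section~\ref{sec:smooth} we also allow a killing rate $c_t(x)\ge0$; Theorem~\ref{thm:main} needs only $c=0$. Assume that $b$, $c$, and their first two $x$-derivatives are continuous and bounded by $2L$. Along any of the three processes, let $\cE_{t,t'}$ be the exponential of minus the integral of $c$ over $[t,t']$. Define
\[
Q_{t,t'}\phi=\E_{t,\cdot}[\cE_{t,t'}\phi(\bar Z_{t'})],\quad
P^\lambda_{t,t'}\phi=\E_{t,\cdot}[\cE_{t,t'}\phi(Z^\lambda_{t'})],\quad
P_{t,t'}\phi=\E_{t,\cdot}[\cE_{t,t'}\phi(Z_{t'});\,t'<\zeta].
\]
The last function is defined on $\cD$. We extend it to $\Sigma_+$ by reflection and to all other points by zero. The free generator is
\[
\cL_t=v\cdot\nabla_x-(v+b_t)\cdot\nabla_v+\Delta_v-c_t.
\]

Call a Borel function $g:[0,T]\times\R^{2d}\to[-1,1]$ \emph{admissible} if
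\begin{equation}\label{eq:mean}
g(t,z)=\E_{t,z}\bigl[\cE_{t,t'\wedge\theta}\,g(t'\wedge\theta,\bar Z_{t'\wedge\theta})\bigr]
\qquad(z\in\cD,\ t\le t'\le T).
\end{equation}
Call it \emph{specular} at time $t$ if $g(t,y,v)=g(t,y,R_yv)$ on $\Sigma_+$. If $|\phi|\le1$, the strong Markov property shows that $g(t)=P_{t,T}\phi$ is admissible. It is specular at all times. This does not require $\zeta=\infty$.

\subsection{Smoothing along free flights}

For a unit vector $e$, let $\partial$ be one of the operators
\[
e\cdot\nabla_x,\qquad e\cdot\nabla_v,\qquad(e\cdot\nabla_v)^2,
\]
and let its \emph{weight} $p$ be $3/2$, $1/2$, or $1$, respectively.

\begin{lemma}\label{lem:bismut}
Let $0<\tau\le1$, and let $\psi$ be Borel with $|\psi|\le2$. Then $Q_{t,t+\tau}\psi\in C^2_b$, and
\[
|\partial Q_{t,t+\tau}\psi(z)|\le C\tau^{-p}\bigl(\tau^2+\E_{t,z}[(1+N^2)|\psi(\bar Z_{t+\tau})|]\bigr),
\]
where $N$ is a Wiener integral of $e\cdot B$ over $[t,t+\tau]$ with variance at most one.
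\end{lemma}

\begin{proof}
Take $t=0$. Let $\ell$ be the cubic polynomial with $\ell(\tau)=\ell'(\tau)=0$ for which $(\ell(0),\ell'(0))$ equals $(\tau^{3/2}e,0)$ in the first case and $(0,\tau^{1/2}e)$ in the others. It is parallel to $e$, and $|\ell^{(j)}|\le C\tau^{3/2-j}$ on $[0,\tau]$. For $\eta\in\R$, the path $\bar Z+\eta(\ell,\ell')$ ends at $\bar Z_\tau$. It solves the free equation driven by $B+\int_0^\cdot k_\eta$, where
\[
\sqrt2\,k_\eta=\eta(\ell''+\ell')+b(\bar X+\eta\ell)-b(\bar X).
\]
Girsanov's theorem gives $Q_{0,\tau}\psi\bigl(z+\eta(\ell(0),\ell'(0))\bigr)=\E_{0,z}[\psi(\bar Z_\tau)e^{\Xi(\eta)}]$, with
\[
\Xi(\eta)=-\int_0^\tau k_\eta\cdot\dd B-\int_0^\tau\Bigl(\tfrac12|k_\eta|^2+c(\bar X+\eta\ell)\Bigr)\dd r.
\]
The same formula holds for any initial displacement. The bounds on $b$ and $c$ allow two continuous derivatives under the expectation.

Put $N_0=-2^{-1/2}\int_0^\tau(\ell''+\ell')\cdot\dd B$, which has variance at most $C$. We have $\Xi(0)\le0$ and $\|\Xi'(0)-N_0\|_{L^2}\le C\tau^2$. Also, $\Xi''(0)$ is the sum of a term bounded by $C$ and a term of $L^2$ norm at most $C\tau^2$. Hence $|\Xi'(0)|+|\Xi'(0)^2+\Xi''(0)|$ is at most $C(1+N_0^2)$ plus a nonnegative variable of mean at most $C\tau^2$. Normalizing $N_0$ finishes the proof.
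\end{proof}

For $z=(y,w)\in\Sigma_-$ and $0<r\le1$, define
\[
\omega_r(t,z)=r^2+\sup_N\E_{t,z}[1+N^2;\ \theta\le t+r].
\]
Here $N$ ranges over the Wiener integrals of $n(y)\cdot B$ over $[t,t+r]$ with variance at most one. Define $\bar\omega_r\ge\omega_r$ in the same way with Wiener integrals of all of $B$. Both increase with $r$. The next lemma says that early returns to the boundary are rare.

\begin{lemma}\label{lem:return}
For every $t$ and $0<r\le1$, we have $\int(1+a)\,\omega_r(t,\cdot)\dd\nu_-\le C\bar Sr$.
\end{lemma}

\begin{proof}
Take $t=0$ and write $w=w'-an$ with $w'\perp n=n(y)$. Let $\PP^0$ be the Girsanov measure on $[0,r]$ under which $\tilde B=B-2^{-1/2}\int_0^\cdot b(\bar X)$ is a Brownian motion. Replacing $B$ by $\tilde B$ changes $N$ into a variable $\tilde N$ with $|N-\tilde N|\le C$. An eighth-moment bound gives $\PP(\dd\PP/\dd\PP^0>2)\le Cr^4$. By Cauchy--Schwarz,
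\[
\E[1+N^2;\theta\le r]\le C\,\E^0[1+\tilde N^2;\theta\le r]+Cr^2.
\]

We have $\bar V_\tau=e^{-\tau}Y_\tau$, where
\[
Y_\tau=w+\sqrt2\int_0^\tau e^{\tau'}\dd\tilde B_{\tau'}=:Y'_\tau-A_\tau n,\qquad Y'_\tau\perp n.
\]
Consider the three conditions
\[
\sup_{\tau\le r}|A_\tau-a|\le\frac a2,\qquad y-2ran\in K,\qquad
y+2r\Bigl(Y'_\tau-\frac a2n\Bigr)\in K^\circ\ \text{ for all }\tau\le r.
\]
The first two imply $y-2r(A_\tau-a/2)n\in K$. Taking the midpoint with the point in the third, we get $y+rY_\tau\in K^\circ$ for all $\tau\le r$. For $0<\tau\le r$, the position $\bar X_\tau$ is a convex combination of $y$ and of such points, the latter with total weight $(1-e^{-\tau})/r\in(0,1]$. So the three conditions imply $\theta>r$.

Under $\PP^0$, the first condition fails with probability at most $C(1\wedge r^4a^{-8})$. The third is independent of $\tilde N$. It fails with probability at most twice the probability that it fails at $\tau=r$. To see this, stop at the first failure, separate by a hyperplane, and use the symmetry of the remaining increment. Thus
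\[
\omega_r\le C\Bigl(r^2+1\wedge\frac{r^2}{a^4}+\one_{\{y-2ran\notin K\}}
+\PP^0\bigl(y+2r(Y'_r-\tfrac a2n)\notin K^\circ\bigr)\Bigr).
\]

Integrate against $(1+a)\nu_-$. The first two terms give $CSr$, and the third gives $CS^2r$ by Lemma~\ref{lem:chord}. In the fourth, $w'$ is standard Gaussian in $n^\perp$, and hence so is $\xi=e^{-r}Y'_r$. With $\tilde a=a/(2e^r)$, the point in question is $y+2re^r(\xi-\tilde an)$. Moreover $(1+a)ae^{-a^2/2}\dd a\le C\tilde ae^{-\tilde a^2/2}\dd\tilde a$. The fourth term therefore gives at most $C\nu_-\{(y,v):y+2re^rv\notin K^\circ\}\le CS^2r$, again by Lemma~\ref{lem:chord}.
\end{proof}

Let $0<h\le1/2$. Fix a smooth probability density $\chi_h$ supported in $(h,2h)$, with $\chi_h\le C/h$ and $|\chi_h'|\le C/h^2$. For admissible $g$ and $t\le T-2h$, set
\[
g_\tau(t)=Q_{t,t+\tau}\,g(t+\tau),\qquad \gf=\int\chi_h(\tau)g_\tau\dd\tau,\qquad \tau_*=1\wedge(T-t).
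\]

\begin{lemma}\label{lem:flat}
The function $\gf$ is $C^1$ in $t$ and $C^2$ in $z$. On all of $\R^{2d}$,
\begin{equation}\label{eq:crude}
|\gf|\le1,\qquad|\partial\gf|\le Ch^{-p},\qquad|(\partial_t+\cL_t)\gf|\le Ch^{-1}.
\end{equation}
At $(y,w)\in\Sigma_-$, with $e=n(y)$,
\begin{gather}
|g-\gf|+h|(\partial_t+\cL_t)\gf|\le C\omega_{2h},\label{eq:close}\\
|\partial\gf|\le C\tau_*^{-p}+C\int_h^1r^{-p-1}\omega_r\dd r.\label{eq:fine}
\end{gather}
With $\bar\omega_r$ in place of $\omega_r$, \eqref{eq:fine} holds for every unit vector $e$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bismut} and the Markov property, $Q_{t,t'}g(t')$ solves the backward Kolmogorov equation classically for $t<t'$. Hence
\[
(\partial_t+\cL_t)\gf=-\int\chi_h'(\tau)g_\tau\dd\tau=\int\chi_h'(\tau)(g-g_\tau)\dd\tau,
\]
and \eqref{eq:crude} follows. By \eqref{eq:mean},
\begin{equation}\label{eq:exit}
|g-g_\tau|(t,z)\le2\,\PP_{t,z}(\theta\le t+\tau)\qquad(z\in\cD).
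\end{equation}
This proves \eqref{eq:close}.

If $2\tau\le\tau_*$, then $(g_\tau-g_{2\tau})(t)=Q_{t,t+\tau}\psi$ with $\psi=(g-g_\tau)(t+\tau)$. By \eqref{eq:exit}, $|\psi(\bar Z_{t+\tau})|$ is at most twice the probability, given the past up to $t+\tau$, that $\bar X$ is outside $K^\circ$ at some time in $[t+\tau,t+2\tau]$. This is also true, trivially, when $\bar X_{t+\tau}\notin K^\circ$. Lemma~\ref{lem:bismut} thus gives
\[
|\partial(g_\tau-g_{2\tau})|\le C\tau^{-p}\omega_{2\tau}\qquad\text{on }\Sigma_-,
\]
with $\bar\omega$ if $e$ is arbitrary. For $\tau\in(h,2h)$, choose $m\ge0$ with $2^m\tau\in(\tau_*/2,\tau_*]$. Telescoping yields
\[
|\partial g_\tau|\le C\tau_*^{-p}+C\sum_{j=1}^m(2^j\tau)^{-p}\omega_{2^j\tau}.
\]
Integrating against $\chi_h$ proves \eqref{eq:fine}.
\end{proof}

\subsection{The wall residual}

For $x\notin K$, use the notation \eqref{eq:coords} and put $q=u/a$. Define $\cR=\cR_1+\cR_2$ by
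\begin{equation}\label{eq:R}
\begin{aligned}
\cR_1&=(\partial_t+\cL_t)\gf+a\,n\cdot\nabla_x\gf-(1-q^2)(n\cdot\nabla_v)^2\gf,\\
\cR_2&=-sHv\cdot\nabla_x\gf+\mathbf m\cdot\nabla_v\gf+(c_t(y)-c_t(x))\gf.
\end{aligned}
\end{equation}
Here $\gf$, its derivatives, and $\cL_t\gf$ are evaluated at $(t,\Psi(x,v))$, and
\[
\mathbf m=b_t(y)-b_t(x)+(1+q)\bigl(b_t(x)\cdot n-v\cdot Hv\bigr)n-(1-q^2)(a+a^{-1})n-(u+a)Hv.
\]
Note that
\begin{equation}\label{eq:m}
s\le\eps a,\qquad|\mathbf m|\le C\bigl(a+a^{-1}+v\cdot Hv+a|Hv|\bigr).
\end{equation}

\begin{lemma}\label{lem:residual}
Assume \eqref{eq:dom}, let $g$ be admissible, and set
$I(t)=\E[\cE_{0,t}\,g(t,Z^\lambda_t);X^\lambda_t\in K]$. Then $|I(t)-I(t')|\le\Lambda S|t-t'|$. If $g$ is specular on $[0,T_1]$ and $T_1\le T-2h$, then
\[
|I(T_1)-I(0)|\le\Lambda\mu_\lambda(K^c)
+\Lambda\int_0^{T_1}\Bigl(2\int|g-\gf|\dd\nu_-+\int_{K^c}|\cR|\dd\mu_\lambda\Bigr)\dd t.
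\]
\end{lemma}

\begin{proof}
Put $\beta_0=0$. On $[\beta_j,\alpha_{j+1}]$ the penalized process is free and starts in $\cD$. Apply \eqref{eq:mean} at each $\beta_j$ and sum, using that the number of crossings is integrable. This gives
\begin{equation}\label{eq:excursions}
I(t)-I(0)=\E\sum_{0<\beta_j\le t}\cE_{0,\beta_j}\,g(\beta_j,Z^\lambda_{\beta_j})
-\E\sum_{\alpha_j\le t}\cE_{0,\alpha_j}\,g(\alpha_j,Z^\lambda_{\alpha_j}).
\end{equation}
The first claim follows from Lemma~\ref{lem:cross}.

Let $G(t,z)=\gf(t,\Psi(z))$. For $t\le T_1$ we have $g=g\circ\Psi$ on $\Sigma_+\cup\Sigma_-$. By Lemma~\ref{lem:cross}, replacing $g$ by $G$ on the right of \eqref{eq:excursions}, at $t=T_1$, costs at most $2\Lambda\int_0^{T_1}\!\int|g-\gf|\dd\nu_-\dd t$.

Now follow the quantities \eqref{eq:coords} along $Z^\lambda$ on $(\alpha_j,\beta_j)$. The path $X^\lambda$ is $C^1$, so $s$, $n$, and $y$ are locally Lipschitz in time. By \eqref{eq:dom}, $H(X^\lambda_t)$ exists for almost every $t$. We have
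\begin{gather*}
\dot s=u,\qquad\dot n=Hv,\qquad\dot y=w+an-sHv,\\
\dd u=\bigl(v\cdot Hv-s/\eps^2-u-b_t(x)\cdot n\bigr)\dd t+\sqrt2\,n\cdot\dd B.
\end{gather*}
In It\^o's formula for $a$, the stiff term cancels:
\[
\dd a=\Bigl(q\bigl(v\cdot Hv-u-b_t(x)\cdot n\bigr)+\frac{1-q^2}a\Bigr)\dd t+\sqrt2\,q\,n\cdot\dd B.
\]
It also cancels in $\dd w=\dd v-n(\dd u+\dd a)-(u+a)Hv\dd t$, which becomes
\[
\dd w=\bigl(-w-b_t(y)+\mathbf m\bigr)\dd t+\sqrt2\,\bigl(\mathrm{Id}-(1+q)\,n\otimes n\bigr)\dd B.
\]
The covariance matrix of $w$ is $2(\mathrm{Id}-(1-q^2)n\otimes n)$ per unit time. Therefore
\[
\dd\bigl(\cE_{0,t}G(t,Z^\lambda_t)\bigr)=\cE_{0,t}\bigl(\cR\dd t+\sqrt2\,\nabla_vG\cdot\dd B\bigr).
\]
The gradient $\nabla_vG$ is bounded. The residual is integrable against $\mu_\lambda$ by \eqref{eq:crude}, \eqref{eq:m}, and Lemma~\ref{lem:layer}. Since $\Psi$ is continuous at $\Sigma_\pm$, the formula extends to the endpoints of each excursion. After summation, the right side of \eqref{eq:excursions} with $G$ in place of $g$ equals
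\[
\E\int_0^{T_1}\one_{\{X^\lambda_t\notin K\}}\cE_{0,t}\,\cR(t,Z^\lambda_t)\dd t
-\E[\cE_{0,T_1}G(T_1,Z^\lambda_{T_1});X^\lambda_{T_1}\notin K].
\]
It remains to apply \eqref{eq:dom}.
\end{proof}

\subsection{Comparison and completion of the proof}

\begin{proposition}\label{prop:linear}
Assume \eqref{eq:dom}, and let $f_0$ be the initial law. If $|\phi|\le1$, then
\[
\Bigl|\int(P^\lambda_{0,T}\phi-P_{0,T}\phi)\dd f_0\Bigr|\le C\Lambda(S+\bar ST)\eps^{2/3}.
\]
\end{proposition}

\begin{proof}
Take $g(t)=P_{t,T}\phi$, $h=\eps^{2/3}/2$, and $T_1=T-2h$. By Lemma~\ref{lem:layer}, the left side is at most $|I(T)-I(0)|+C\Lambda S\eps$. The Lipschitz bound for $I$ settles the case $T_1\le0$. Otherwise it gives $|I(T)-I(T_1)|\le2\Lambda Sh$, and we estimate the remaining terms in Lemma~\ref{lem:residual} at a time $t\le T_1$.

By \eqref{eq:close} and Lemma~\ref{lem:return},
\[
\int|g-\gf|\dd\nu_-\le C\bar Sh.
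\]
Split $\mu_\lambda|_{K^c}=\mu'+\mu''$ as in Lemma~\ref{lem:layer}. The image of $\mu'$ under $\Psi$ is $\pi\eps\nu_-$. The last two terms of $\cR_1$ contain only normal derivatives. Hence \eqref{eq:close}, \eqref{eq:fine}, and Lemma~\ref{lem:return} give
\[
\int|\cR_1|\dd\mu'\le C\eps\Bigl(\bar S+S\tau_*^{-3/2}+\bar S\int_h^1r^{-3/2}\dd r\Bigr)
\le C\eps\bigl(S\tau_*^{-3/2}+\bar Sh^{-1/2}\bigr).
\]
For the other terms, \eqref{eq:crude}, \eqref{eq:m}, and Lemma~\ref{lem:layer} suffice:
\[
\int|\cR_1|\dd\mu''+\int_{K^c}|\cR_2|\dd\mu_\lambda\le CS^2\eps^2h^{-3/2}+C\bar S\eps h^{-1/2}.
\]
Finally, $\int_0^{T_1}\tau_*^{-3/2}\dd t\le Ch^{-1/2}+T$. Each of $h$, $\eps h^{-1/2}$, and $\eps^2h^{-3/2}$ is at most $C\eps^{2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The reflected process is global.} Take $b=c=0$ and $\phi=1$. Then \eqref{eq:dom} holds with $\Lambda=M$ for every $\lambda$. Proposition~\ref{prop:linear} gives $\PP(\zeta\le T)\le CM(S+\bar ST)\eps^{2/3}$, so $\zeta=\infty$ almost surely. By Girsanov's theorem, the same holds for every bounded Borel drift that is Lipschitz in $x$. Write $f^b_t$ for the law of the reflected process with drift $b$. The relative entropy of the path laws for two drifts is at most $\frac14\int_0^t\|b_r-b'_r\|_\infty^2\dd r$. Pinsker's inequality gives
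\begin{equation}\label{eq:stab}
\|f^b_t-f^{b'}_t\|_1^2\le\frac12\int_0^t\|b_r-b'_r\|_\infty^2\dd r.
\end{equation}

\emph{The nonlinear problem.} For probability measures $m,m'$ we have $\|b[m]-b[m']\|_\infty\le L\|m-m'\|_1$. By \eqref{eq:stab}, an iterate of the map $(m_t)\mapsto(f^{b[m]}_t)$ is a contraction on Borel curves of probability measures on $[0,T]$, with the uniform total variation distance. This proves existence and uniqueness.

\emph{The rate.} Let $b_t=b[f^\lambda_t]$. This drift satisfies the assumptions of the present section. By \eqref{eq:stab},
\begin{equation}\label{eq:gronwall}
\|f^\lambda_t-f_t\|_1\le\|f^\lambda_t-f^b_t\|_1+L\Bigl(\int_0^t\|f^\lambda_r-f_r\|_1^2\dd r\Bigr)^{1/2}.
\end{equation}
Lemma~\ref{lem:dom} and Proposition~\ref{prop:linear} bound the first term on the right by $C\Lambda(S+\bar ST)\lambda^{1/3}$. Squaring and applying Gr\"onwall's inequality proves \eqref{eq:main}. In particular, $f_t$ has a density. If $W=0$, then $f=f^b$ and $\Lambda=Me^{2L}$.
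\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Let $b=c=0$ and $t=t_\lambda=\eps^{2/3}$. Define
\begin{gather*}
\cA_\lambda=\{(x,v):x\in K,\ x+tv\notin K\},\qquad
\psi_\lambda=\one_{\cA_\lambda}\cos\frac{\delta(x+tv)}\eps,\qquad
\phi_\lambda=\cos\frac{\delta(x)}\eps,\\
\cI_\lambda(\psi)=\int\psi\,(P_{0,t}-P^\lambda_{0,t})\phi_\lambda\dd\mu.
\end{gather*}
Parametrize $\cA_\lambda$ by $x=y-rtv$, where $(y,v)\in\Sigma_+$ and $0<r<1$. Then $\mu|_{\cA_\lambda}$ becomes $t\,\one_{\{y-rtv\in K\}}\dd r\dd\nu_+$. In particular $\mu(\cA_\lambda)\le St$.

\subsection{The phase shift}

\begin{lemma}\label{lem:phase}
As $\lambda\downarrow0$, we have $\cI_\lambda(\psi_\lambda)/t_\lambda\to c_0S$, where
\[
c_0=\frac{e^{-1/3}}{2\sqrt{2\pi}}\int_0^\infty(1-\cos\pi a)\,ae^{-a^2/2}\dd a>0.
\]
\end{lemma}

\begin{proof}
We argue along an arbitrary sequence $\lambda\to0$. By Alexandrov's theorem, at almost every $y\in\Gamma$ the body $K$ contains a ball tangent at $y$. With $n=n(y)$, the convex function $\delta(x)-n\cdot(x-y)$ then lies between $0$ and $C_y|x-y|^2$. Its Lipschitz constant within distance $O(t)$ of $y$ is therefore $O(t)$.

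Fix such a $y$, a velocity $v$ with $a=v\cdot n>0$, and $r\in(0,1)$. For small $\lambda$ the point $y-rtv$ lies in $K^\circ$. Start both processes at $(y-rtv,v)$ with the same noise. By Theorem~\ref{thm:main}, we may assume that $\zeta=\infty$ after discarding a null set of $(r,y,v)$. The symbols $O$ and $o$ below are meant in probability.

The wall does not change $|V|^2/2$ or $|V^\lambda|^2/2+U_\lambda(X^\lambda)$. Both velocities are thus $O(1)$ on $[0,t]$, and along either process
\begin{equation}\label{eq:depth}
\frac{\mathrm d}{\mathrm d\tau}\delta(X_\tau)=n\cdot V_\tau+O(t).
\end{equation}
Put $\xi=\sqrt2\,n\cdot B$, and let $\alpha$ be the common first contact time. Before $\alpha$ we have $n\cdot V_\tau=a+\xi_\tau+O(t)$. Since $t^2=o(\eps)$, integration of \eqref{eq:depth} gives $\alpha=rt+O(\eps)$ and
\begin{equation}\label{eq:alpha}
a(\alpha-rt)+\int_0^\alpha\xi_\tau\dd\tau=o(\eps).
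\end{equation}

Let $u_0=n\cdot V_{\alpha-}=a+\xi_\alpha+O(t)$. The reflected particle leaves $\Gamma$ at time $\alpha$ with $n\cdot V=-u_0+O(t)$. For the penalized particle, use the time variable $(\tau-\alpha)/\eps\in[0,2\pi]$. As long as the particle is outside $K$, the pair $(\delta(X^\lambda)/\eps,\,n\cdot V^\lambda)$ satisfies the integral equations of the unit harmonic oscillator started at $(0,u_0)$, with errors $O(t+\sqrt\eps)=O(\sqrt\eps)$. The zeros of the sine are simple. By Gr\"onwall's inequality, the particle returns at time $\alpha+\pi\eps+o(\eps)$ with $n\cdot V^\lambda=-u_0+O(\sqrt\eps)$.

After leaving the wall, both particles therefore satisfy
\[
\frac{\mathrm d}{\mathrm d\tau}\delta(X_\tau)=-a+\xi_\tau-2\xi_\alpha+O(\sqrt\eps)=-a+o(1).
\]
With probability tending to one, neither meets $\Gamma$ again before time $t$. Let $\tilde\xi$ be the path $\xi$ reflected at the stopping time $\alpha$, so that $\tilde\xi_\tau=2\xi_\alpha-\xi_\tau$ for $\tau\ge\alpha$. Then $N=\eps^{-1}\int_0^t\tilde\xi_\tau\dd\tau$ is a centered Gaussian variable of variance $2/3$. Put $\vartheta=(1-r)ta/\eps$. Using \eqref{eq:alpha} and $t\sqrt\eps=o(\eps)$, we find
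\[
-\delta(X_t)/\eps=\vartheta+N+o(1),\qquad-\delta(X^\lambda_t)/\eps=\vartheta+N-\pi a+o(1).
\]
At the starting point, $\psi_\lambda=\cos\vartheta+o(1)$. By dominated convergence,
\[
\frac{\cI_\lambda(\psi_\lambda)}t=e^{-1/3}\int\!\!\int_0^1\cos\vartheta\,\bigl(\cos\vartheta-\cos(\vartheta-\pi a)\bigr)\dd r\dd\nu_++o(1).
\]
Since $t/\eps\to\infty$, the inner integral tends to $(1-\cos\pi a)/2$.
\end{proof}

\subsection{A single initial density}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose $\lambda_k\downarrow0$, and use the index $k$ for the objects above. We require $St_1\le1/3$ and $t_{k+1}/t_k\to0$. By convexity the sets $\cA_k$ decrease, so the functions $\tilde\psi_k=\psi_k\one_{\cA_k\setminus\cA_{k+1}}$ are carried by disjoint sets. Choose signs $\varsigma_k$ one after another so that
\[
\Bigl|\cI_k\Bigl(1+\sum_{j\le k}\varsigma_j\tilde\psi_j\Bigr)\Bigr|\ge|\cI_k(\tilde\psi_k)|.
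\]
Let $F=1+\sum_j\varsigma_j\tilde\psi_j$. Then $0\le F\le2$ and $\int F\dd\mu\in[2/3,4/3]$. Since $|\cI_k(\psi)|\le2\int|\psi|\dd\mu$, Lemma~\ref{lem:phase} gives
\[
|\cI_k(F)|\ge|\cI_k(\psi_k)|-4St_{k+1}=(c_0+o(1))St_k.
\]
Take $f_0=F\mu/\int F\dd\mu\le3\mu$. The test function $\phi_k$ depends only on $x$, and $t_k=\lambda_k^{1/3}\to0$. The theorem follows with $c=3c_0/4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:smooth}}\label{sec:smooth}

Here $\Gamma$ is of class $C^{1,1/2}$, constants may also depend on $K$ and $d$, and $\jw=1+|w|$. Early returns now occur only near grazing. This improves the residual away from the terminal time, and time reversal treats the remaining half of the interval.

\subsection{The residual away from the terminal time}

\begin{lemma}\label{lem:half}
Let $t\ge\eps$. Assume \eqref{eq:dom} with $T=2t$, and let $g$ be admissible on $[0,2t]$ and specular on $[0,t]$. Then
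\[
|I(t)-I(0)|\le C\Lambda\eps\bigl(t^{-1/2}+t\log(2/\lambda)\bigr).
\]
\end{lemma}

\begin{proof}
The boundary regularity gives $\delta(y+z)\le z\cdot n(y)+C|z|^{3/2}$ for $y\in\Gamma$ and $z\in\R^d$. Start the free process at $(y,w)\in\Sigma_-$, and measure time from the start. For $r\le1$, the variable $J=\sup_{\tau\le r}|\bar V_\tau-w|$ satisfies $\|J\|_{L^{12}}\le C\sqrt r\,\jw$. If $\theta\le r$, then $\delta(\bar X_\theta)=0$ forces
\[
a\le J+C\sqrt r\,(|w|+J)^{3/2}.
\]
Hence $\PP(\theta\le r)\le Cr^4\jw^{12}a^{-8}$. By Cauchy--Schwarz,
\[
\bar\omega_r\le C\jw^6(1\wedge r^2a^{-4}).
\]

Take $h=\eps/2$ and $D=(\eps+a^2)^{-1}$. Lemma~\ref{lem:flat} now gives, on $\Sigma_-$ and in every direction,
\[
|\partial\gf|\le C\tau_*^{-p}+C\jw^6D^p,\qquad|(\partial_t+\cL_t)\gf|\le C\jw^6D.
\]
Insert these bounds into \eqref{eq:R}. Using \eqref{eq:m}, $|v|\le|w|$, and $aD^{3/2}\le D\le a^{-1}D^{1/2}$, we get
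\[
|\cR|\le C\jw^9(1+\tr H)\,a^{-1}\bigl(\tau_*^{-3/2}+D^{1/2}\bigr).
\]
Integrate by means of \eqref{eq:shell}, with polar coordinates in the half-plane of $(u,s/\eps)$. The radius is $a$, and so
\[
\int_{K^c}|\cR|\dd\mu_\lambda\le C\eps\int_0^\infty(1+a)^9e^{a-a^2/2}\bigl(\tau_*^{-3/2}+D^{1/2}\bigr)\dd a
\le C\eps\bigl(\tau_*^{-3/2}+\log(2/\lambda)\bigr).
\]
Also $\int|g-\gf|\dd\nu_-\le C\eps$ by \eqref{eq:close} and Lemma~\ref{lem:return}. On $[0,t]$ we have $\tau_*\ge1\wedge t$. Apply Lemma~\ref{lem:residual} with $T_1=t$.
\end{proof}

\subsection{Time reversal and completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Fix the drift $b_r=b[f^\lambda_r]=\nabla\Theta_r$, where now
\[
\Theta_r(x)=\Phi(x)+\E W(x,X^\lambda_r)-\kappa r.
\]
By Lemma~\ref{lem:dom}, $\E|V^\lambda_r|$ is bounded on $[0,T]$ uniformly in $\lambda$. We can therefore choose $\kappa$, independent of $\lambda$, so that $c_r=-\partial_r\Theta_r\ge0$. The function $c$ and its first two $x$-derivatives are continuous and uniformly bounded. After enlarging $L$, Section~\ref{sec:main} applies. Constants may now depend on $M$ and $T$. If $W=0$, we take $\kappa=0$, and they do not depend on $T$.

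Let $2\eps\le2t\le T$. Let $P^\lambda,P$ have drift $b$ and no killing. Let $\hat P^\lambda,\hat P$ have drift $b_{2t-r}$ and killing rate $c_{2t-r}$ at time $r$. Consider the symmetric bilinear forms
\[
\langle\psi,\phi\rangle_r=\int\psi(x,-v)\phi(x,v)e^{-\Theta_r}\dd\mu_\lambda.
\]
For bounded $\psi,\phi$ and $0\le r\le r'\le2t$, we have
\begin{equation}\label{eq:dual}
\langle\psi,P^\lambda_{r,r'}\phi\rangle_r=\langle\hat P^\lambda_{2t-r',2t-r}\psi,\phi\rangle_{r'}.
\end{equation}
For a time-independent potential, this is the reversibility of Langevin dynamics up to the sign of the velocity. In general, freeze $\Theta$ on a partition as in Lemma~\ref{lem:dom}. The ratios of successive weights $e^{-\Theta}$ multiply to the killing factor in the limit. This proves \eqref{eq:dual} for bounded continuous functions, and hence for bounded Borel functions.

The identity also holds for $P$ and $\hat P$. Indeed, keep $\Theta$ fixed, apply \eqref{eq:dual} to $\psi\one_K$ and $\phi\one_K$ with another parameter $\lambda'$, and let $\lambda'\downarrow0$ using Lemma~\ref{lem:dom} and Proposition~\ref{prop:linear}.

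Write $\Delta=P^\lambda-P$ and $\hat\Delta=\hat P^\lambda-\hat P$. Since $\Delta_{0,2t}=\Delta_{0,t}P^\lambda_{t,2t}+P_{0,t}\Delta_{t,2t}$,
\begin{equation}\label{eq:split}
\langle\psi,\Delta_{0,2t}\phi\rangle_0
=\langle\psi,\Delta_{0,t}P^\lambda_{t,2t}\phi\rangle_0
+\langle\phi,\hat\Delta_{0,t}\hat P_{t,2t}\psi\rangle_{2t}.
\end{equation}
Let $|\psi|,|\phi|\le1$. In each term on the right, starting points outside $K$ contribute $O(\eps)$. The remaining initial measure is a difference of two nonnegative measures bounded by $C\mu$. Lemmas~\ref{lem:dom} and~\ref{lem:half} apply to each of these by linearity. For the first term, take
\[
g(r)=P_{r,t}P^\lambda_{t,2t}\phi\quad(r\le t),\qquad g(r)=P^\lambda_{r,2t}\phi\quad(t<r\le2t).
\]
Both processes are free before $\theta$, so $g$ is admissible on $[0,2t]$. It is specular on $[0,t]$. For the second term, take $g(r)=\hat P_{r,2t}\psi$. In both cases the quantity to be estimated is $I(t)-I(0)+O(\eps)$.

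Choose $\psi$ so that $\psi(x,-v)e^{-\Theta_0}\mu_\lambda$ is a fixed multiple of $f_0$, and take the supremum over $\phi$ in \eqref{eq:split}. After renaming $2t$ as $t$, we obtain
\begin{equation}\label{eq:frozen}
\|f^\lambda_t-f^b_t\|_1\le C\eps\bigl(t^{-1/2}+t\log(2/\lambda)\bigr)
\end{equation}
for $2\eps\le t\le T$. For $t\le2\eps$, Proposition~\ref{prop:linear} gives the better bound $C\eps^{2/3}$. Together these imply $\int_0^T\|f^\lambda_t-f^b_t\|_1^2\dd t\le C\eps^2\log^2(2/\lambda)$. By \eqref{eq:gronwall} and Gr\"onwall's inequality, the same integral bound holds for $f^\lambda-f$. Inserting it and \eqref{eq:frozen} into \eqref{eq:gronwall} proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:global}}\label{sec:global}

We use two published results. The first is due to Milman \cite[Section~5]{Mil}. If two log-concave probability measures on $\R^d$ have total variation distance at most $1-\eta$, their Poincar\'e constants agree up to a factor depending only on $\eta$. Here the distance is normalized to be at most one.

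The second is \cite[Theorem~1]{CLW}, in the following special case. Let $U\in C^2(\R^d)$ have a bounded Hessian and grow at least quadratically at infinity. Suppose that $\nabla^2U\ge-L\,\mathrm{Id}$ and that the probability measure proportional to $e^{-U}$ has Poincar\'e constant at most $1/m$. Then the Langevin semigroup with unit friction has norm at most $C_1\exp(-c_1mt/(\sqrt m+\sqrt L+1)^2)$ on mean-zero functions in $L^2$ of its invariant measure. The constants $C_1,c_1>0$ are universal.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $f^\lambda_\infty$ and $f_\infty$ be the probability densities proportional to $e^{-\Phi}\mu_\lambda$ and $e^{-\Phi}\mu$. By Lemma~\ref{lem:layer},
\begin{equation}\label{eq:equil}
C^{-1}S\eps\le\|f^\lambda_\infty-f_\infty\|_1=2f^\lambda_\infty(K^c)\le CS\eps.
\end{equation}
The mass of $\mu_\lambda$ is bounded by a universal constant. By Milman's theorem, the log-concave measure proportional to $e^{-U_\lambda}$ has Poincar\'e constant at most $CC_P$. Adding the bounded function $\Phi$ to the potential changes this constant by a factor at most $C$.

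Apply the second result to $\Phi$ plus a mollification of $U_\lambda$. These mollifications are convex and converge uniformly, together with their gradients. Since $f_0\le CMf^\lambda_\infty$, we obtain in the limit
\[
\|f^\lambda_t-f^\lambda_\infty\|_1\le CM\exp\Bigl(-\frac t{C(1+C_P)}\Bigr).
\]
Letting $\lambda\downarrow0$ and using Theorem~\ref{thm:main} gives the same bound for $\|f_t-f_\infty\|_1$.

Let $T_\lambda=C(1+C_P)\log(2/\lambda)$ with $C$ large. For $t\ge T_\lambda$, these bounds and \eqref{eq:equil} give $\|f^\lambda_t-f_t\|_1\le C(M+S)\eps$. For $t\le T_\lambda$, use the last assertion of Theorem~\ref{thm:main}. If $\Gamma$ is of class $C^{1,1/2}$, use instead \eqref{eq:frozen}, whose constant is independent of $T$ when $W=0$.
\end{proof}

\appendix

\section{Convex geometry and layer estimates}\label{app}

Both lemmas come from the Brunn--Minkowski inequality. This is why their constants are universal. We refer to \cite{Schn} for the classical facts used.

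\begin{lemma}\label{lem:layer}
Let $S\eps\le1$. For Borel $F\ge0$ and $j\in\{0,1\}$,
\begin{equation}\label{eq:shell}
\frac1{|K|}\int_{K^c}F(\delta/\eps)(\tr H)^j\dd x\le S^{1+j}\eps\int_0^\infty F(r)e^r\dd r.
\end{equation}
In the notation \eqref{eq:coords},
\begin{equation}\label{eq:moments}
\int_{K^c}(1+a+a^{-1})\dd\mu_\lambda\le CS\eps,\qquad
\int_{K^c}(v\cdot Hv+a|Hv|)\dd\mu_\lambda\le CS^2\eps.
\end{equation}
Moreover, $\mu_\lambda|_{K^c}=\mu'+\mu''$ for nonnegative measures with
\[
\Psi_\#\mu'=\pi\eps\,\nu_-,\qquad\int(1+a)\dd\mu''\le CS^2\eps^2.
\]
\end{lemma}

\begin{proof}
The Steiner polynomial $\cV(s)=|\{\delta\le s\}|/|K|$ is log-concave on $[0,\infty)$, with $\cV(0)=1$ and $\cV'(0)=S$. Hence $\cV'\le S\cV$ and $\cV\cV''\le(\cV')^2$. It follows that
\[
\cV'(s)\le Se^{Ss},\qquad\cV''(s)\le S^2e^{Ss},\qquad\cV'(s)-S\le S^2se^{Ss}.
\]
By the coarea formula, $\delta$ maps the measure $|K|^{-1}\dd x$ on $K^c$ to $\cV'(s)\dd s$. By the divergence theorem on the shells $\{s_1<\delta<s_2\}$, it maps $|K|^{-1}\tr H\dd x$ to $\cV''(s)\dd s$. This proves \eqref{eq:shell}.

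With $r=s/\eps$, the function $a^{-1}=(u^2+r^2)^{-1/2}$ is locally integrable in $(u,r)$. Since $H\ge0$, we have $\int v\cdot Hv\dd\gamma=\tr H$ and $\int a|Hv|\dd\gamma\le(1+r)\tr H$. Thus \eqref{eq:moments} follows from \eqref{eq:shell}.

Let $\mu'$ be the image of $e^{-s^2/(2\eps^2)}\dd s\dd\sigma(y)\dd\gamma(v)$, $s>0$, under $(s,y,v)\mapsto(y+sn(y),v)$. The projection of $\{\delta=s\}$ onto $\Gamma$ is $1$-Lipschitz, so $\mu'\le\mu_\lambda|_{K^c}$. Under the difference $\mu''$, the velocity is standard Gaussian given $x$, and $s$ has density $(\cV'(s)-S)e^{-s^2/(2\eps^2)}$. This gives the bound on $\mu''$. Finally, $\Psi$ preserves $y$ and the tangential velocity. The map $(u,r)\mapsto a$ sends $\eps e^{-(u^2+r^2)/2}\dd u\dd r$ on $\{r>0\}$ to $\pi\eps\,ae^{-a^2/2}\dd a$. Hence $\Psi_\#\mu'=\pi\eps\nu_-$.
\end{proof}

\begin{lemma}\label{lem:chord}
For every $r>0$,
\[
\nu_-\{(y,v):y+rv\notin K^\circ\}\le\tfrac12S^2r,\qquad
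\sigma\{y:y-rn(y)\notin K\}\le CS^2r.
\]
\end{lemma}

\begin{proof}
Fix $v\ne0$ and put $m_v=\int(v\cdot n)_-\dd\sigma$. The covariogram $F(r)=|K\cap(K-rv)|/|K|$ is log-concave. Decomposing $K$ into chords parallel to $v$ shows that its right derivative satisfies
\[
-F'(r)=\int\one_{\{y+rv\in K^\circ\}}(v\cdot n)_-\dd\sigma\quad(r>0),\qquad-F'(0)=m_v.
\]
In particular $F(r)\ge1-m_vr$. If $m_vr<1$, log-concavity gives $-F'(r)\ge m_vF(r)\ge m_v-m_v^2r$. Therefore
\[
\int\one_{\{y+rv\notin K^\circ\}}(v\cdot n)_-\dd\sigma\le m_v^2r,
\]
and this is trivial if $m_vr\ge1$. By Cauchy--Schwarz, $\int m_v^2\dd\gamma\le S^2/2$. This proves the first bound.

Suppose that $y-rn\notin K$. Then $y-ran\notin K$ for every $a\ge1$. By convexity, for every $v'\perp n$ at least one of the points $y+r(\pm v'-an)$ lies outside $K$. Hence
\[
\int\one_{\{y+rv\notin K^\circ\}}(v\cdot n)_-\dd\gamma(v)\ge\frac1{2\sqrt{2\pi}}\int_1^\infty ae^{-a^2/2}\dd a.
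\]
Integrating over these $y$ and using the first bound proves the second.
\end{proof}

\end{document}
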